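\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Bs}{\mathsf{Bs}}
\newcommand{\PBs}{\mathsf{PBs}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title[The paracanonical criterion]{A short proof of the paracanonical criterion for semi-orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin proved that, in every semi-orthogonal decomposition of the derived category of a smooth projective variety, one component is supported on the paracanonical base locus. We give a short proof which looks at one distinguished triangle through a skyscraper sheaf and needs only three $\Hom$ groups to vanish. It uses neither the invariance of the components under $\Pic^{0}$, nor generators, nor restriction to open subsets. We recover the indecomposability of the derived categories of the symmetric products $S^{m}C$ for $m\leq g(C)-1$. The same statement about triangles also gives Lin's bound on the phases of a skyscraper sheaf.
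\end{abstract}

\maketitle

\section{Introduction}

A semi-orthogonal decomposition cuts the derived category $D(X)$ of a smooth projective variety into two smaller pieces. Blow-ups and projective bundles produce such decompositions, so one expects their absence to reflect a positivity property of the canonical bundle. Kawatani and Okawa \cite{KO} found the basic result in this direction: one of the two pieces is always supported on the base locus of $\omega_{X}$. Lin \cite{Lin} replaced this locus by the \emph{paracanonical base locus}
$$\PBs|\omega_{X}|=\bigcap_{L\in\Pic^{0}(X)}\Bs|\omega_{X}\otimes L|,$$
which can be much smaller. The purpose of this paper is to give a simpler proof of Lin's theorem \cite[Theorem 1.4]{Lin}.

\begin{thm}[= Theorem \ref{main}]\label{mainA}
Let $X$ be a smooth projective variety, $Z=\PBs|\omega_{X}|$, and $D(X)=\langle\cA,\cB\rangle$ a semi-orthogonal decomposition. Then at least one of the following holds.
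\begin{enumerate}
\item $k(x)\in\cA$ for all $x\in X\setminus Z$, and every object of $\cB$ is supported in $Z$.
\item $k(x)\in\cB$ for all $x\in X\setminus Z$, and every object of $\cA$ is supported in $Z$.
\end{enumerate}
\end{thm}

\begin{cor}[= Corollary \ref{finite}]
If $\PBs|\omega_{X}|$ is empty or finite, then $D(X)$ is indecomposable.
\end{cor}

Lin's proof has two main parts. The first is the rigidity theorem \cite[Theorem 3.9]{KO}, which says that $\cA\otimes L=\cA$ for $L\in\Pic^{0}(X)$. Its proof rests on the existence of classical generators; see also \cite[Section 3]{Pir}. The second part restricts the decomposition triangle of $k(x)$ to the open set where a paracanonical section is invertible, splits it there, and returns to $X$ by comparing supports. S.~Zhang's shortcut \cite[Remark 3.4]{Lin} and the recent account in \cite[Section 3]{JL} keep both parts. A second route combines Pirozhkov's theorem that decompositions are linear over the Albanese variety \cite{Pir}, Okawa's relative version of the Kawatani--Okawa theorem \cite{Oka}, and Caucci's identification of $\PBs|\omega_{X}|$ with a relative base locus \cite{Cau}. This route also starts from rigidity.

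We replace both parts by the following statement, in which no subcategory appears.

\begin{prop}[= Proposition \ref{triangle}]\label{triangleA}
Let $x\notin\PBs|\omega_{X}|$, and let $b\to k(x)\to a\to b[1]$ be a distinguished triangle with $\Hom(b,a[j])=0$ for $j=-1,\ 0,\ \dim X-1$. Then $a=0$ or $b=0$.
\end{prop}

The idea is to consider the line bundles $M$ for which $k(x)\to a\otimes M$ factors through $k(x)\to a$. They are closed under tensor product for a trivial reason: factorizations compose. They include a neighbourhood of $\cO_{X}$ in $\Pic^{0}(X)$ and every line bundle generated at $x$, hence they include $\omega_{X}$. Serre duality then splits the triangle on $X$ itself.

\begin{rem}\
\begin{enumerate}
\item Two steps are taken from the proof of \cite[Theorem 3.1]{KO}: the use of Serre duality to kill $\Hom(a,b\otimes\omega_{X}[1])$, and the use of the triangle of $\cO_{X}$ to put all points in the same component. Both are proved again below.
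\item Spreading an open condition over a connected group is also the idea behind the rigidity theorems of \cite{KO,Pir,Pol}, and twisting a filtration of $k(x)$ by $\Pic^{0}(X)$ appears in \cite{FLZ,Lin}. The new point is to apply this idea to the factorization of one morphism. Only one $\Hom$ space then has to be controlled, and we never need to know that $a\otimes L$ lies in $\cA$.
\end{enumerate}
\end{rem}

In Section \ref{examples} we recover the principal application, \cite[Theorem 4.5]{Lin}. The proof does not need Macdonald's formula for the canonical class.

\begin{thm}[= Theorem \ref{symmetric}]
If $C$ is a smooth projective curve of genus $g\geq2$ and $1\leq m\leq g-1$, then $D(S^{m}C)$ is indecomposable.
\end{thm}

Proposition \ref{triangleA} applies equally well to Harder--Narasimhan filtrations. In Section \ref{stability} it gives \cite[Theorem 5.1]{Lin}, whose original proof required a second rigidity theorem, due to Polishchuk \cite[Corollary 3.5.2]{Pol}.

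\begin{thm}[= Theorem \ref{phases}]
For any Bridgeland stability condition on $D(X)$ and any $x\notin\PBs|\omega_{X}|$, consecutive Harder--Narasimhan phases of $k(x)$ differ by at most $\dim X-1$.
\end{thm}

\begin{notn}
Throughout, $X$ is an irreducible smooth projective variety of dimension $n$ over $\mathbb{C}$, and $D(X)$ is its bounded derived category of coherent sheaves. Points are closed points, and $k(x)$ is the skyscraper sheaf at $x$. Tensor products and duals are derived. We write $\Hom^{*}(E,F)=\bigoplus_{j}\Hom(E,F[j])$.
\end{notn}

\section{Semi-orthogonal decompositions and standard facts}

\begin{defn}
A \emph{semi-orthogonal decomposition} $D(X)=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories such that $\Hom(\cB,\cA)=0$ and every object $E$ sits in a distinguished triangle
$$b\to E\to a\to b[1],\qquad a\in\cA,\quad b\in\cB.$$
We call $D(X)$ \emph{indecomposable} if $\cA=0$ or $\cB=0$ for every such pair.
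\end{defn}

The proof of Theorem \ref{mainA} uses three textbook facts about objects $E,F\in D(X)$.

\smallskip
\noindent\textbf{Serre duality} \cite[Theorem 3.12]{Huy}. We have
$$\Hom(E,F\otimes\omega_{X}[n])\cong\Hom(F,E)^{\vee}.$$

\smallskip
\noindent\textbf{Supports.} By Nakayama's lemma, $x\in\Supp E$ if and only if the derived fibre of $E$ at $x$ is nonzero. Together with Serre duality this gives
\begin{equation}\label{support}
x\in\Supp E\iff\Hom^{*}(E,k(x))\neq0\iff\Hom^{*}(k(x),E)\neq0.
\end{equation}

\smallskip
\noindent\textbf{Semicontinuity.} The function $L\mapsto\dim\Hom(E,F\otimes L)$ is upper semicontinuous on the abelian variety $\Pic^{0}(X)$. Indeed, this space is $H^{0}(X,E^{\vee}\otimes F\otimes L)$, and $E^{\vee}\otimes F$ is represented by a bounded complex of vector bundles. After tensoring with a Poincar\'e bundle on $X\times\Pic^{0}(X)$, the assertion is the usual semicontinuity of cohomology in a proper flat family \cite[Th\'eor\`eme 7.7.5]{EGA}.

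\section{The general criterion}

\subsection{Triangles through a skyscraper sheaf}

\begin{prop}\label{triangle}
Let $x\notin\PBs|\omega_{X}|$, and let
$$b\xrightarrow{\ i\ }k(x)\xrightarrow{\ p\ }a\longrightarrow b[1]$$
be a distinguished triangle with $\Hom(b,a[j])=0$ for $j=-1,\ 0,\ n-1$. Then $a=0$ or $b=0$.
\end{prop}

\begin{proof}
For a line bundle $M$, put
$$p_{M}\colon\ k(x)\cong k(x)\otimes M\xrightarrow{\ p\otimes M\ }a\otimes M.$$
This morphism is well defined up to a nonzero scalar. Call $M$ \emph{good} if $p_{M}=f\circ p$ for some $f\colon a\to a\otimes M$.

\smallskip
\emph{Step 1: if $M$ and $N$ are good, so is $M\otimes N$.} Tensoring $p_{M}=f\circ p$ with $N$ shows that $p_{M\otimes N}$ factors through $p_{N}$, which in turn factors through $p$.

\smallskip
\emph{Step 2: $\omega_{X}$ is good.} The set
$$U=\{L\in\Pic^{0}(X):\Hom(b,a\otimes L)=0\}$$
is open by semicontinuity and contains $\cO_{X}$. Every $L\in U$ is good, because $p_{L}\circ i=0$. A nonempty open subset of a connected algebraic group satisfies $U\cdot U=\Pic^{0}(X)$, since $U$ meets $L\cdot U^{-1}$ for every $L$. By Step 1, all of $\Pic^{0}(X)$ is good.

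Now choose $L\in\Pic^{0}(X)$ and a section $s$ of $M=\omega_{X}\otimes L$ with $s(x)\neq0$. Multiplication by $s$ commutes with $p$ and is an isomorphism on $k(x)$. So $p_{M}=s\circ p$ up to a nonzero scalar, and $M$ is good. By Step 1, $\omega_{X}=M\otimes L^{-1}$ is good.

\smallskip
\emph{Step 3: the triangle splits.} Write $p_{\omega_{X}}=f\circ p$. The cone of $p_{\omega_{X}}$ is $b\otimes\omega_{X}[1]$, and
$$\Hom(a,b\otimes\omega_{X}[1])\cong\Hom(b,a[n-1])^{\vee}=0.$$
Hence $f=p_{\omega_{X}}\circ r$ for some $r\colon a\to k(x)$, and so
$$p_{\omega_{X}}=p_{\omega_{X}}\circ(r\circ p).$$
The endomorphism $r\circ p$ of $k(x)$ is a scalar. If it is zero, then $p=0$, so $a$ is a direct summand of $b[1]$. If it is nonzero, then $r\circ p\circ i=0$ gives $i=0$, so $b[1]$ is a direct summand of $a$. Since $\Hom(b[1],a)=0$, the summand in question is zero.
\end{proof}

\subsection{Supports of the components}

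\begin{thm}\label{main}
Let $Z=\PBs|\omega_{X}|$ and $D(X)=\langle\cA,\cB\rangle$. Then at least one of the following holds.
\begin{enumerate}
\item $k(x)\in\cA$ for all $x\in X\setminus Z$, and every object of $\cB$ is supported in $Z$.
\item $k(x)\in\cB$ for all $x\in X\setminus Z$, and every object of $\cA$ is supported in $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For $x\notin Z$, Proposition \ref{triangle} applies to the decomposition triangle of $k(x)$, so $k(x)$ lies in $\cA$ or in $\cB$. By \eqref{support} and semi-orthogonality, if $k(x)$ lies in one component, then no object of the other has $x$ in its support.

Let $b_{0}\to\cO_{X}\to a_{0}\to b_{0}[1]$ be the decomposition triangle of $\cO_{X}$. The supports of $a_{0}$ and $b_{0}$ are closed and cover the irreducible variety $X$, so one of them is $X$. If $\Supp a_{0}=X$, then $\cB$ contains no $k(x)$, and (1) follows. If $\Supp b_{0}=X$, then $\cA$ contains no $k(x)$, and (2) follows.
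\end{proof}

This completes the proof of Lin's theorem. The rest of the paper draws consequences.

\begin{cor}\label{finite}
If $\PBs|\omega_{X}|$ is empty or finite, then $D(X)$ is indecomposable.
\end{cor}

\begin{proof}
Let $D(X)=\langle\cA,\cB\rangle$, $a\in\cA$ and $b\in\cB$. Taking derived fibres shows that $F=b^{\vee}\otimes a$ has support $\Supp a\cap\Supp b$, which is finite by Theorem \ref{main}. Therefore
$$H^{0}(X,\mathcal{H}^{j}(F))=H^{j}(X,F)=\Hom(b,a[j])=0$$
for all $j$, and $F=0$. So $a$ and $b$ have disjoint supports. One component contains an object with support $X$, namely $a_{0}$ or $b_{0}$ above, and the other component must then be zero.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item The characteristic plays no role. The proofs above work over any algebraically closed field, with the reduced structure on $\Pic^{0}(X)$.
\item Neither the vanishing for $j=0$ nor the one for $j=n-1$ can be dropped from Proposition \ref{triangle}. On a surface, take $b=\cO_{X}$ and $a=I_{x}[1]$, where $I_{x}$ is the ideal sheaf of $x$. The groups for $j=-1,0,1$ are $0$, $H^{1}(\cO_{X})$ and $H^{2}(\cO_{X})$. Only the second is nonzero on a bielliptic surface, and only the third on a K3 surface. In both cases $\omega_{X}\in\Pic^{0}(X)$, so $\PBs|\omega_{X}|=\varnothing$.
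\end{enumerate}
\end{rem}

\section{Examples: symmetric products of curves}\label{examples}

Lin shows that $\PBs|\omega_{S^{m}C}|$ is empty by expressing the canonical class through an incidence divisor and a theta divisor, and moving each of them; Caucci \cite{Cau} uses the Albanese morphism. One can also write the required sections as determinants. This is a twisted form of the description of the canonical system in \cite{BGL} and \cite[Section 3]{BBOR}.

\begin{thm}\label{symmetric}
Let $C$ be a smooth projective curve of genus $g\geq2$, and let $1\leq m\leq g-1$. Then $\PBs|\omega_{S^{m}C}|=\varnothing$, and $D(S^{m}C)$ is indecomposable.
\end{thm}

\begin{proof}
Put $X=S^{m}C$. Let $\cD\subset C\times X$ be the universal divisor, with projections $u\colon\cD\to C$ and $q\colon\cD\to X$. The map $q$ is finite and flat of degree $m$. For a line bundle $M$ on $C$, the vector bundle $M^{[m]}=q_{*}u^{*}M$ has rank $m$, and its fibre at a divisor $D\in X$ is $H^{0}(D,M|_{D})$.

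The tangent bundle of $X$ is $q_{*}\cO_{\cD}(\cD)$ \cite[Chapter IV, \S2]{ACGH}. By adjunction, the relative dualizing sheaf of $q$ is $u^{*}\omega_{C}\otimes\cO_{\cD}(\cD)$, so duality for $q$ gives $\Omega^{1}_{X}\cong\omega_{C}^{[m]}$. The line bundles
$$W_{N}=\det\big((\omega_{C}\otimes N)^{[m]}\big),\qquad N\in\Pic^{0}(C),$$
thus form a connected algebraic family with $W_{\cO_{C}}=\omega_{X}$. In particular, $W_{N}\otimes\omega_{X}^{-1}\in\Pic^{0}(X)$ for every $N$.

Fix $D\in X$. The effective classes in $\Pic^{m}(C)$ form a subvariety of dimension at most $m<g$, so we can choose $N$ with $H^{0}(C,N^{-1}(D))=0$. By Serre duality $H^{1}(C,\omega_{C}\otimes N(-D))=0$, and therefore
$$H^{0}(C,\omega_{C}\otimes N)\longrightarrow H^{0}(D,(\omega_{C}\otimes N)|_{D})$$
is surjective. Choose $m$ sections mapping to a basis. They induce sections of $(\omega_{C}\otimes N)^{[m]}$ whose wedge product is a section of $W_{N}$ not vanishing at $D$. Hence $D\notin\PBs|\omega_{X}|$. Corollary \ref{finite} finishes the proof.
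\end{proof}

\begin{rem}
Exterior products of sections show that emptiness of the paracanonical base locus is preserved by products. As in \cite{Lin}, it follows that any finite product of these symmetric powers and of abelian varieties has an indecomposable derived category.
\end{rem}

\section{Application to stability conditions}\label{stability}

Only the slicing of a stability condition \cite[Section 3]{Bri} is needed here. Recall that a semistable object of phase $\phi$ has no nonzero morphism to one of phase $\psi<\phi$, and that the shift raises phases by $1$.

\begin{thm}\label{phases}
Fix a slicing of $D(X)$, for instance that of a Bridgeland stability condition, and let $x\notin\PBs|\omega_{X}|$. If $\phi_{1}>\cdots>\phi_{l}$ are the phases of the Harder--Narasimhan factors of $k(x)$, then
$$\phi_{t}-\phi_{t+1}\leq n-1\qquad(1\leq t<l).$$
\end{thm}

\begin{proof}
Cut the Harder--Narasimhan filtration after the $t$-th factor. This gives a triangle $b\to k(x)\to a\to b[1]$ with $a$ and $b$ nonzero, where all factors of $b$ have phase at least $\phi_{t}$ and all factors of $a$ have phase at most $\phi_{t+1}$. Thus $\Hom(b,a[j])=0$ whenever $j<\phi_{t}-\phi_{t+1}$, and in particular for $j=-1,0$. By Proposition \ref{triangle}, this group is nonzero for $j=n-1$. Hence $\phi_{t}-\phi_{t+1}\leq n-1$.
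\end{proof}

\end{document}
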